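\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sH}{\mathsf H}
\newcommand{\bc}{\mathbf c}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Configuration spaces on a curve in all degrees]{Growth of Betti numbers of ordered configuration spaces on a curve, uniformly in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

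\begin{abstract}
For a curve of positive genus and all $0<k<n$, we determine the $k$-th Betti number of the ordered configuration space of $n$ points up to a factor $\exp O(\log^5n)$, and we locate the weights of almost all of the cohomology.
For an elliptic curve and $5\le k=o(\sqrt n)$ we give an asymptotic equivalent.
For fixed $k\ge6$ it yields the leading coefficient conjectured by Pagaria.
\end{abstract}

\maketitle

Let $X$ be a smooth projective complex curve of genus $g\ge1$, and let $b_k(X,n)$ be the $k$-th Betti number of
\[\conf(X,n)=\{(x_1,\dots,x_n)\in X^n\mid x_a\ne x_b\text{ for }a\ne b\}.\]
The Betti numbers of the unordered spaces are known \cite{DK}, but the numbers $b_k(X,n)$ are not.
For fixed $k$ they are eventually polynomial in $n$ \cite{Church}.
For an elliptic curve $C$ and $k\ge3$, Pagaria \cite[Corollary 2.9]{Pagaria} proved that this polynomial has degree $2k-2$.
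He showed that the coefficient of $\binom n{2k-2}$ is at least $\binom{2k-3}{k-3}$, and conjectured equality.
Wawrykow \cite{Waw} transferred the growth rate to the punctured torus and applied it to the secondary stability of \cite{MW}.

We remove the hypothesis that $k$ is fixed.
For $0<k<n$ put $j=n-k$ and define $\ell>0$ by $(e^\ell-1)/\ell=n/j$.
Our main result (Theorem~\ref{thm:main}) is that, uniformly in $k$,
\[\log b_k(X,n)=\log\stir nj-\frac{2g}\pi\sqrt{j\ell}\,\log\frac j\ell+O(\log^5n).\]
The unsigned Stirling number of the first kind $\stir nj$ is the $k$-th Betti number of $n$ points in the plane.
The second term is the effect of the genus.
It has order $\sqrt n\log n$ when $k$ is a fixed fraction of $n$, and it dominates the error as soon as $\min(k,j)/\log^{10}n\to\infty$.
We also prove that almost all of $H^k$ has weight $2k-\frac{4g}\pi\sqrt{j\ell}+O(\log^5n)$.

For an elliptic curve and $5\le k=o(\sqrt n)$ we show that $b_k(C,n)$ is asymptotic to an explicit sum over strict partitions (Theorem~\ref{thm:ell}).
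The exponent $1/2$ in this range cannot be increased (Remark~\ref{rem:sharp}).
The case of fixed $k$ gives Pagaria's conjecture for $k\ge6$ (Corollary~\ref{cor:conj}).
We do not obtain an exact formula for all Betti numbers, and we do not claim that the error $\log^5n$ is optimal.

\medskip
The starting point is the model of Kri\v z \cite{Kriz} and Totaro \cite{Totaro}, written in terms of free Lie algebras as in \cite{Getzler,Petersen}.
We bound its cohomology from both sides by the homology of Littlewood complexes, computed by Sam, Snowden and Weyman \cite{SSW}.
Getzler \cite{Getzler2} had already connected the corresponding two-step nilpotent Lie algebras with configurations on curves.
The two bounds are averages for the shifted Plancherel measure, and Petrov's kernel \cite{Petrov} shows that they nearly agree.
For this we use the low rank approximation of Cauchy-like matrices \cite{BT}, which was applied to the sine kernel in \cite{KRD}.
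Finally we pass from generating series to single coefficients by monotonicity, in the spirit of Johansson's de-Poissonization \cite{Joh}.

Cohomology has rational coefficients, and implied constants depend only on $g$.

\section{The Kri\v z model as a Koszul complex}

\subsection*{The punctured curve}
Let $X^\circ$ be $X$ minus a point, and let $\sH=H^1(X^\circ)$ with its symplectic form.
In this section we allow $g=0$.
Let $E(n)$ be the graded commutative algebra generated by classes $h_a$ of bidegree $(1,0)$, linear in $h\in\sH$, and $G_{ab}=G_{ba}$ of bidegree $(0,1)$, where $a\neq b$ lie in $[n]=\{1,\dots,n\}$.
The relations are
\[h_ah'_a=0,\qquad G_{ab}(h_a-h_b)=0,\qquad G_{ab}G_{bc}+G_{bc}G_{ca}+G_{ca}G_{ab}=0.\]
The differential kills $h_a$ and sends $G_{ab}$ to the diagonal class in $\sH_a\otimes\sH_b$.
Since $H^\bullet(X^\circ)$ is pure, $H^{p,q}(E(n))$ is the graded piece of weight $p+2q$ of $H^{p+q}(\conf(X^\circ,n))$; see \cite{Totaro} and \cite[\S2]{HR}.

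Let $\beta_k^p(n)=\dim H^{p,k-p}(E(n))$ and $\beta_k(n)=\sum_p\beta^p_k(n)$, and put
\[B(t,y,z)=\sum_{n,k,p}\beta^p_k(n)\,z^py^{n-k}\frac{t^n}{n!}.\]
The standard basis of $E(n)$ gives
\begin{equation}\label{eq:chain}
\sum_{k,p}\dim E^{p,k-p}(n)\,z^py^{n-k}=\prod_{m=0}^{n-1}(y+2gz+m).
\end{equation}
Hence $B\preceq(1-t)^{-y-2gz}$, where $\preceq$ is the coefficientwise order.
For $g=0$ equality holds, and $\beta_k(n)=\stir n{n-k}$.

The \emph{support} of a monomial is the set of indices occurring in it.
The relations and the differential preserve supports.
Let $\alpha_k(i)$ be the $k$-th Betti number of the summand of $E(i)$ with support $[i]$.

\begin{lemma}\label{lem:rec}
We have $\beta_k(n)=\sum_i\binom ni\alpha_k(i)$ and
\[\alpha_k(i+1)\le(i+2g)\,\alpha_{k-1}(i)+i\,\alpha_{k-1}(i-1).\]
\end{lemma}
\begin{proof}
The equality is the decomposition by support. The relations give
\[E(i+1)=E(i)\oplus E(i)\sH_{i+1}\oplus\bigoplus_{a\le i}E(i)G_{a,i+1},\]
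and the sum is direct by \eqref{eq:chain}.
In this order the three terms filter $E(i+1)$ by subcomplexes, and the graded pieces are sums of shifted copies of $E(i)$.
To obtain support $[i+1]$, the coefficient of $h_{i+1}$ must have support $[i]$, and that of $G_{a,i+1}$ must have support $[i]$ or $[i]\setminus\{a\}$.
\end{proof}

\subsection*{Koszul complexes}
We work with sums of Schur functors of a vector space $V$, with finitely many summands in each degree.
For such a functor $U$ let $\ex U=\sum_nd_nt^n/n!$, where $d_n$ is the dimension of the multilinear part of $U(\Q^n)$.
This series is additive and multiplicative.
If $U(0)=0$, then
\begin{equation}\label{eq:ex}
\ex\mathbb S_\lambda(U)=f^\lambda(\ex U)^{|\lambda|}/|\lambda|!,
\end{equation}
where $f^\lambda$ is the number of standard tableaux of shape $\lambda$.

The symplectic form embeds $\Lambda^2U$ in $\Sym^2(\sH\otimes U)$.
So a map $\delta\colon R\to\Lambda^2U$ defines a Koszul complex $\mathcal K(R,U)=\Sym(\sH\otimes U)\otimes\Lambda R$.
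Let $S(R,U)$ be the sum over $p,j$ of $z^py^j$ times the series $\ex$ of its homology at $\Sym^p\otimes\Lambda^j$.
Filtering by the degree in $R''$ gives
\begin{equation}\label{eq:drop}
S(R'\oplus R'',U)\preceq S(R',U)\,e^{y\ex R''},
\end{equation}
with equality if $\delta(R'')=0$.

Two cases matter to us.
The first is $\mathcal K(\Lambda^2U,U)$ with $\delta$ the identity, whose isotypic components are the \emph{Littlewood complexes}.
By \eqref{eq:ex}, its series is $\mathcal P(\ex U,y,z)$ for a fixed series $\mathcal P(u,y,z)\preceq e^{2gzu+yu^2/2}$.

For the second, let $L$ be the free Lie algebra on $V^*$.
Let $W=\bigoplus_{d\geq1}W_d$ be its graded dual, and let $\delta\colon W\to\Lambda^2W$ be dual to the bracket.
Then $\ex W_d=t^d/d$.
The algebra $E(n)$ is a sum over set partitions of $[n]$, in which each block carries a top Orlik--Solomon class and a label in $\Q\oplus\sH$.
The differential splits a block labelled by $\Q$ into two blocks labelled by $\sH$.
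Up to the sign character, this identifies $E(n)$ with the multilinear part of $\mathcal K(W,W)$, and $E^{p,k-p}(n)$ corresponds to $\Sym^p\otimes\Lambda^{n-k}$.
This is the dual of the Chevalley--Eilenberg description of \cite{Getzler,Petersen}.
Therefore $B=S(W,W)$.

\subsection*{Two comparisons}
Fix real numbers $y,z>0$ and put
\[F(\ell)=e^{-y\ell}B(1-e^{-\ell},y,z),\qquad\Gamma(u)=e^{-yu^2/2}\,\mathcal P(u,y,z).\]

\begin{proposition}\label{prop:sandwich}
If $\ell>0$ and $t=1-e^{-\ell}$, then $\Gamma(\ell)\le F(\ell)\le\Gamma(t)F(\ell-t)$.
\end{proposition}
\begin{proof}
Write $W'=W_{\ge2}$, so that $\ex W=\ell$ and $\ex W'=\ell-t$.
Since $\delta(W_1)=0$, we have $B=e^{yt}S(W',W)$.
The map $\delta$ embeds $W'$ in $\Lambda^2W$, so \eqref{eq:drop} gives
\[\mathcal P(\ell,y,z)\le S(W',W)\,e^{y(\ell^2/2-\ell+t)}.\]
This is the first inequality.

The space $W'$ is dual to $[L,L]$. Let $\delta'\colon W'\to\Lambda^2W'$ be its cobracket.
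Filter $\mathcal K(W',W)$ by the degree in $\sH\otimes W_1$ plus twice the degree in the exterior generators $W_2=\Lambda^2W_1$.
The component $W_{\ge3}\to W_1\otimes W'$ of $\delta$ raises this degree, and the other components preserve it.
So the associated graded complex is
\[\mathcal K(\Lambda^2W_1,W_1)\otimes\mathcal K(W_{\ge3},W'),\]
where the second factor is formed with $\delta'$.
As $\delta'(W_2)=0$, we obtain
\[S(W',W)\le\mathcal P(t,y,z)\,e^{-yt^2/2}\,S(W',W').\]
By the Shirshov--Witt theorem \cite[Chapter 2]{Reu}, $[L,L]$ is freely generated by a functorial complement of its own derived algebra.
The series $u$ of this complement satisfies $-\log(1-u)=\ell-t$.
By \eqref{eq:ex}, $S(W',W')=B(u,y,z)=e^{y(\ell-t)}F(\ell-t)$, and the second inequality follows.
\end{proof}

\section{Random strict partitions}

We show that $\log\Gamma(u)$ is almost linear in $u$.
Iterating the upper bound of Proposition~\ref{prop:sandwich} then recovers the lower bound, up to a small error.

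\subsection*{Homology of Littlewood complexes}
A \emph{strict partition} is a finite set $\nu\subset\Z_{>0}$.
We write $|\nu|$ for the sum of its elements, and $N_c(\nu)$ for the number of its elements larger than $c$.
Let $\bc=\{c_1>\dots>c_g\}\subset\Z_{>0}$, and let $\mathbb V_\bc$ be the irreducible representation of $Sp(\sH)$ with highest weight $(c_i-g-1+i)_i$.
For $\nu$ disjoint from $\bc$, define a partition $\lambda=\lambda(\bc,\nu)$ and integers $p,q$ by
\begin{gather}
\{\lambda_i-i+g+1\mid i\ge1\}=\bc\cup\nu\cup(\Z_{\le0}\setminus(-\nu)),\label{eq:maya}\\
p=\sum_i\bigl(c_i+2N_{c_i}(\nu)\bigr)-\binom{g+1}2,\qquad q=|\nu|-\sum_iN_{c_i}(\nu).\notag
\end{gather}
Then $|\lambda|=p+2q$.

\begin{theorem}[{\cite[Theorem 3.6]{SSW}}]\label{thm:SSW}
The homology of $\mathcal K(\Lambda^2U,U)$ is the sum of $\mathbb V_\bc\otimes\mathbb S_{\lambda(\bc,\nu)}(U)$ over all disjoint pairs $(\bc,\nu)$. This summand lies at $\Sym^p\otimes\Lambda^q$.
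\end{theorem}

In \cite{SSW} the answer is given by letting signed permutations act on the sequence $(g+i-\lambda^\dagger_i)_{i\ge1}$, where $\lambda^\dagger$ is the transpose.
This sequence lists the complement of the left side of \eqref{eq:maya}.
For the highest weight of $\mathbb V_\bc$ it lists $\Z_{>0}\setminus\bc$.
The other partitions in the orbit arise by negating a finite subset $\nu$ and sorting.
The homological degree is the length of this signed permutation.
That length is the sum of the positions of the negated entries, which is $q$.

For $\theta>0$ put
\[w(\nu)=\prod_{a\in\nu}\frac{\theta^{2a}}{2\,a!^2}\prod_{\substack{a,b\in\nu\\a<b}}\Bigl(\frac{b-a}{b+a}\Bigr)^2.\]

\begin{lemma}\label{lem:dim}
For $\lambda=\lambda(\bc,\nu)$ we have
\begin{align}
\frac{f^\lambda\theta^{|\lambda|}}{|\lambda|!}
&=\theta^{-\binom{g+1}2}w(\nu)\prod_{i<i'}(c_i-c_{i'})\prod_i\Bigl(\frac{\theta^{c_i}}{(c_i-1)!}\prod_{a\in\nu}\frac{|a-c_i|}{a+c_i}\Bigr)\label{eq:dim1}\\
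&=2^{g/2}\theta^{-\binom{g+1}2}\prod_ic_i\prod_{i<i'}(c_i+c_{i'})\cdot\sqrt{w(\nu)\,w(\nu\cup\bc)}.\label{eq:dim2}
\end{align}
\end{lemma}
\begin{proof}
Let $\mu$ be the partition whose diagonal hooks have arms $a-1$ and legs $a$, for $a\in\nu$.
The hook formula in Frobenius coordinates gives $f^\mu\theta^{|\mu|}/|\mu|!=w(\nu)$.
Regard $\mu$ as having $m$ rows, with $m$ large. Then also
\[f^\mu/|\mu|!=\prod_{i<i'}(l_i-l_{i'})\Big/\prod_il_i!,\qquad l_i=\mu_i+m-i.\]
The numbers $l_i-m+1$ form the set $\nu\cup(\{1-m,\dots,0\}\setminus(-\nu))$.
For $\lambda$, regarded as having $m+g$ rows, the list of the $l_i$ acquires the additional members $c_i+m-1$.
Dividing the two formulas gives \eqref{eq:dim1}.
Formula \eqref{eq:dim2} then follows from the definition of $w$.
\end{proof}

\subsection*{The shifted Plancherel measure}
The weights $e^{-\theta^2/2}w(\nu)$ form a probability measure on strict partitions.
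Let $J_a=J_a(2\theta)$ be the Bessel function, and for $a,b\in\Z$ put
\[P_{ab}=\tfrac12J_aJ_b+\sum_{m\ge1}J_{a+m}J_{b+m}.\]
The recurrence $aJ_a=\theta(J_{a-1}+J_{a+1})$ gives, by telescoping,
\begin{equation}\label{eq:CD}
(a-b)P_{ab}=D_{ab}:=\theta(J'_aJ_b-J_aJ'_b),\qquad J'_a=\tfrac12(J_{a-1}-J_{a+1}).
\end{equation}
Petrov \cite[\S2.5]{Petrov}, whose parameter is our $\theta^2$, proved that the random set $\nu$ is determinantal with kernel $\frac{2\sqrt{ab}}{a+b}P_{ab}$ on $\Z_{>0}$.
We use the conjugate kernel
\begin{equation}\label{eq:kernel}
\frac{2a}{a+b}P_{ab}=P_{ab}+\frac{D_{ab}}{a+b}.
\end{equation}

Let $\xi$ be the symmetric random integer with $\PP(\xi=m)=J_m^2$.
The addition formula for Bessel functions reads
\begin{equation}\label{eq:graf}
\EE e^{is\xi}=J_0\bigl(4\theta\sin(s/2)\bigr).
\end{equation}

\begin{lemma}\label{lem:mean}
For $c\ge1$ let $\mu(c)=c+\frac12+2\,\EE N_c$.
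Then $\mu(c)=\EE\max(|\xi|,c+\frac12)$, and $\EE|\xi|=4\theta/\pi+O(1)$.
\end{lemma}
\begin{proof}
The first claim follows from $\EE N_c=\sum_{a>c}P_{aa}=\sum_{m>c}(m-c-\frac12)J_m^2$.
For the second, combine $|m|=\frac1\pi\int_0^\pi\frac{1-\cos ms}{1-\cos s}\,ds$ with \eqref{eq:graf} and $|J_0(\cdot)|\le1$:
\[\EE|\xi|=\frac1\pi\int_0^1\frac{1-J_0(4\theta v)}{v^2\sqrt{1-v^2}}\,dv=\frac1\pi\int_0^\infty\frac{1-J_0(4\theta v)}{v^2}\,dv+O(1).\]
It remains to use $\int_0^\infty(1-J_0(v))v^{-2}\,dv=1$.
\end{proof}

We need the Laplace transform of $N_c$ far from the origin, where a bound on the variance is not enough.
The next lemma is a form of the method of \cite{BT}.

\begin{lemma}\label{lem:cauchy}
Let $(f_a)$ and $(h_b)$ be real vectors of norm at most $1$, indexed by countable subsets of $[\frac12,\infty)$.
For every integer $m\ge0$, the matrix $\bigl(f_ah_b/(a+b)\bigr)$ is within $2^{-m}$, in trace norm, of a matrix of rank at most $m(m+1)$.
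\end{lemma}
\begin{proof}
The formula $\frac1{a+b}=\int_0^\infty e^{-sa}e^{-sb}\,ds$ factors the matrix into two Hilbert--Schmidt operators.
So its trace norm is at most $(\sum f_a^2/2a)^{1/2}(\sum h_b^2/2b)^{1/2}$.
Apply the identity
\[\frac1{a+b}=\frac{2\gamma}{(a+\gamma)(b+\gamma)}+\frac{a-\gamma}{a+\gamma}\cdot\frac{b-\gamma}{b+\gamma}\cdot\frac1{a+b}\]
$m$ times with each $\gamma\in\{1,2,4,\dots,2^m\}$.
This splits off $m(m+1)$ matrices of rank one.
It also multiplies $f_a$ and $h_b$ by $\rho(a)$ and $\rho(b)$, where $\rho(a)=\prod_\gamma\bigl(\frac{a-\gamma}{a+\gamma}\bigr)^m$.
We have $|\rho|\le3^{-m}$ on $[\frac12,2^m]$ and $|\rho|\le1$ beyond.
Hence $\rho(a)^2/2a\le2^{-m}$ for all $a\ge\frac12$.
\end{proof}

\begin{lemma}\label{lem:laplace}
For $x\ge\max(2,\theta)$ and $c\ge1$ we have $\EE x^{-N_c}\le x^{-\EE N_c}e^{O(\log^3x)}$.
\end{lemma}
\begin{proof}
Call an operator $Y$ \emph{small} if it has norm $O(x^2)$ and lies within $1$, in trace norm, of an operator of rank $O(\log^2x)$.
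If $s_i$ are the singular values of a small operator, then
\[|\det(1+Y)|\le\prod_i(1+s_i)=e^{O(\log^3x)}.\]
Consider the matrices
\[P_c=(P_{ab})_{a,b>c},\qquad Z=(P_{ab})_{a>c\ge b},\qquad Q=\bigl(D_{ab}/(a+b)\bigr)_{a,b>c},\]
where in $Z$ the index $b$ runs over all integers at most $c$.
The vectors $J$ and $J'$ have norm at most $1$, and $a-b=(a-c-\frac12)+(c+\frac12-b)$.
So \eqref{eq:CD} and Lemma~\ref{lem:cauchy} show that $xZ$ and $xQ$ are small.

The matrix $(J_{a+m})_{a,m\in\Z}$ is orthogonal.
Hence $0\le P\le1$ and $P-P^2=\frac14JJ^{\mathsf T}$.
It follows that $P_c-P_c^2$ differs from $ZZ^{\mathsf T}$ by a matrix of rank at most one.
As $\|Z\|\le1$, the operator $x(P_c-P_c^2)$ is small.

Put $T=1-(1-x^{-1})P_c$, so that $\|T^{-1}\|\le x$. By \eqref{eq:kernel},
\[\EE x^{-N_c}=\det\bigl(T-(1-x^{-1})Q\bigr)=\det T\cdot\det\bigl(1-(1-x^{-1})T^{-1}Q\bigr),\]
and $T^{-1}Q$ is small.
For $0\le r\le1$ we have $x^r\le1+rx$, and therefore
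\[1-r+r/x\le x^{-r}\bigl(1+xr(1-r)\bigr).\]
Applying this to the eigenvalues of $P_c$ gives $\det T\le x^{-\tr P_c}\det(1+x(P_c-P_c^2))$.
Finally, $\tr P_c=\EE N_c$.
\end{proof}

\subsection*{Growth of the generating series}

\begin{proposition}\label{prop:series}
Let $g\ge0$, $\ell>0$, $y\ge16$ and $\frac12\le z\le2$. Then
\[\log F(\ell)=-\frac{2g}\pi\,\ell\sqrt y\,\log\frac y{z^2}+O(\eta),\qquad\eta:=(\ell+\log y)\log^3y.\]
\end{proposition}
\begin{proof}
For $g=0$ we have $F=1$, so let $g\ge1$.
Put $x=y/z^2\ge\sqrt y$ and $\theta=u\sqrt y$.
By Theorem~\ref{thm:SSW},
\begin{equation}\label{eq:Gamma}
\Gamma(u)=e^{-\theta^2/2}\sum_{(\bc,\nu)}\dim\mathbb V_\bc\,\frac{f^\lambda\theta^{|\lambda|}}{|\lambda|!}\,x^{-p/2}.
\end{equation}

\emph{Lower bound.}
Keep only the terms with $\bc=[g]$.
If $\nu$ is disjoint from $[g]$ and has $m$ elements, then $p=2gm$, and for $c\le g$
\[\prod_{a\in\nu}\frac{a-c}{a+c}\ge\binom{m+2c}{2c}^{-1}\ge(m+1)^{-2c}.\]
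By \eqref{eq:dim1}, the summand for $\nu$ is at least $w(\nu)\varphi(m)$, where $\varphi(m)=(m+1)^{-g(g+1)}x^{-gm}$.
For an arbitrary $\nu$ we have $w(\nu)\le w(\nu\cap[g])\,w(\nu\setminus[g])$.
Since $\varphi$ is convex,
\[(2+\theta)^{O(1)}\,\Gamma(u)\ge\EE\varphi(N_g)\ge\varphi(\EE N_g).\]
Lemma~\ref{lem:mean} gives $\EE N_g\le\frac12\EE|\xi|=2\theta/\pi+O(1)$. Hence
\[\log\Gamma(u)\ge-\frac{2g}\pi\theta\log x-O(\log(y+\theta)).\]
Now take $u=\ell$ and use $F(\ell)\ge\Gamma(\ell)$.

\emph{Upper bound.}
Let $1/y\le u\le1$, so that $y^{-1/2}\le\theta\le x$.
In \eqref{eq:dim2}, bound the geometric mean by the arithmetic mean.
Replacing $\nu$ by $\nu\cup\bc$ changes $\sum_iN_{c_i}$ by $\binom g2$, and $\dim\mathbb V_\bc$ is a polynomial in $\bc$.
So the terms of \eqref{eq:Gamma} with a given $\bc$ contribute at most
\begin{equation}\label{eq:fixedc}
y^{O(1)}\prod_i\bigl(c_i^{O(1)}x^{-c_i/2}\bigr)\cdot\EE\prod_ix^{-N_{c_i}}\le e^{O(\log^3y)}\prod_ic_i^{O(1)}x^{-\mu(c_i)/2}.
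\end{equation}
Here we used H\"older's inequality, and Lemma~\ref{lem:laplace} with $x^g$ in place of $x$.
By Lemma~\ref{lem:mean}, $\mu(c)\ge\max(c,4\theta/\pi-O(1))$.
Summing over $\bc$ gives
\begin{equation}\label{eq:upper}
\log\Gamma(u)\le-\frac{2g}\pi\,u\sqrt y\,\log x+O(\log^3y).
\end{equation}

Define $\ell_0=\ell$, $t_s=1-e^{-\ell_s}$ and $\ell_{s+1}=\ell_s-t_s$.
Let $m$ be the first index with $\ell_m\le2/y$.
Since $t_s\ge\frac12\min(\ell_s,1)$, we have $m=O(\ell+\log y)$, and $t_s\ge1/y$ for $s<m$.
Proposition~\ref{prop:sandwich} gives $F(\ell)\le F(\ell_m)\prod_{s<m}\Gamma(t_s)$.
Here $F(\ell_m)\le e^{2gz\ell_m}=O(1)$ and $\sum_{s<m}t_s=\ell+O(1/y)$.
The claim follows from \eqref{eq:upper}.
\end{proof}

\section{Betti numbers in all degrees}\label{sec:all}

Fix $0<k<n$ and put $j=n-k$. Define $\ell>0$, $t$, $y$ and $p_0$ by
\begin{equation}\label{eq:param}
\frac{e^\ell-1}\ell=\frac nj,\qquad t=1-e^{-\ell},\qquad y=\frac j\ell,\qquad p_0=\frac{4g}\pi\sqrt{j\ell}=\frac{4g}\pi\ell\sqrt y.
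\end{equation}
Then $n=yt/(1-t)$ and $k=y(e^\ell-1-\ell)$.
From $e^{\ell/2}\le n/j\le e^\ell$ we get $1/n\le\ell\le2\log n$ and $|\log y|=O(\log n)$.

Call $(n,k)$ \emph{central} if $y\ge32$ and $yt^2\ge\kappa(1+\ell)\eta$.
Here $\eta$ is as in Proposition~\ref{prop:series}, and $\kappa$ is a sufficiently large constant depending on $g$.
For $y\ge32$ we have $\eta=O(\log^4n)$.

\subsection*{Extracting a coefficient}

\begin{proposition}\label{prop:coeff}
If $g\ge0$ and $(n,k)$ is central, then
\[\beta_k(n)\frac{t^ny^j}{n!}=e^{y\ell}\,y^{-p_0/2}\,e^{O(\log^5n)}.\]
\end{proposition}
\begin{proof}
The left side is a term of $B(t,y,1)$, so the upper bound follows from Proposition~\ref{prop:series}.
For the lower bound we find a large coefficient in a degree slightly above $k$, and descend from it using Lemma~\ref{lem:rec}.
The implied constants below do not depend on $\kappa$.

\emph{Step 1: concentration.}
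By Lemma~\ref{lem:rec},
\[A(t,y):=\sum_{i,h}\alpha_h(i)\frac{t^iy^{i-h}}{i!}=e^{-yt}B(t,y,1).\]
Let $\omega(i,h)$ be the $(i,h)$ term divided by $A(t,y)$.
Let $(I,K)$ be a random pair with law $\omega$, and let $M=I-K$. Put
\[\sigma=\frac{t\sqrt y}{1-t},\qquad\tau=\sqrt{y(\ell-t)},\qquad\Psi(s_1,s_2)=y\sum_{d\ge2}\frac{t^d}d\,e^{ds_1+s_2}.\]
Then $t\sqrt{y/2}\le\tau\le\sigma$ and $\tau^2\asymp y\ell^2/(1+\ell)$.
The gradient of $\Psi$ at the origin is $(nt,\tau^2)$, and $nt-\tau^2=k$.

Consider the box $|s_1|\le(1-t)/2$, $|s_2|\le1/2$, and replace $(t,y)$ by $(te^{s_1},ye^{s_2})$.
Since $te^{s_1}\le\sqrt t$, the number $1-t$ changes by a bounded factor.
So $\ell$ changes by $O(|s_1|\sigma/\sqrt y)$, which is $O(t)$.
Consequently $\ell\sqrt y\log y$ changes by $O(\sqrt\eta\,(|s_1|\sigma+|s_2|\tau))$.
Proposition~\ref{prop:series} gives
\begin{equation}\label{eq:tilt}
\log\EE e^{s_1I+s_2M}=\Psi(s_1,s_2)-\Psi(0,0)+O\bigl(\eta+\sqrt\eta\,(|s_1|\sigma+|s_2|\tau)\bigr).
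\end{equation}
On the box, $\Psi$ is convex, $\partial_1^2\Psi=O(\sigma^2)$ and $\partial_2^2\Psi=O(\tau^2)$. Hence
\begin{equation}\label{eq:subg}
\log\EE e^{s_1(I-nt)+s_2(M-\tau^2)}=O(\eta+s_1^2\sigma^2+s_2^2\tau^2).
\end{equation}
All the values of $(s_1,s_2)$ used below lie in the box, because $(n,k)$ is central.
Taking $(\pm\sqrt\eta/\sigma,0)$ and $(0,\pm\sqrt\eta/\tau)$, we get for every $r>0$
\begin{equation}\label{eq:tail}
\PP\bigl(|I-nt|>r\sigma\sqrt\eta\ \text{ or }\ |M-\tau^2|>r\tau\sqrt\eta\bigr)\le e^{(O(1)-r)\eta}.
\end{equation}

\emph{Step 2: a large coefficient above degree $k$.}
For $s\ge0$ we have
\[\Psi(s,-s)-\Psi(0,0)-sk\ge\frac{s^2y}2\sum_{d\ge2}\frac{(d-1)^2}dt^d\ge\frac{s^2\sigma^2}4.\]
Let $s$ be a large constant multiple of $\sqrt\eta/\sigma$.
Then \eqref{eq:tilt} gives $\EE e^{s(K-k)}\ge2$, and \eqref{eq:subg} gives $\EE e^{2s(K-k)}=e^{O(\eta)}$.
By the Cauchy--Schwarz inequality, $\PP(K>k)\ge e^{-O(\eta)}$.

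Apply \eqref{eq:tail} with a large constant $r$.
The remaining window contains $O(\sigma\tau\eta)=e^{O(\eta)}$ lattice points.
So there is a pair $(i',k')$ with
\[\omega(i',k')\ge e^{-O(\eta)},\qquad i'=nt+O(\sigma\sqrt\eta),\qquad0<k'-k=O(\sigma\sqrt\eta).\]

\emph{Step 3: descent.}
The inequality of Lemma~\ref{lem:rec} becomes
\[\omega(i+1,h)\le\frac{t(i+2g)}{i+1}\,\omega(i,h-1)+\frac{yt^2}{i+1}\,\omega(i-1,h-1).\]
Suppose that $i=nt+O(\sigma\sqrt\eta)$.
Since $nt=\sigma t\sqrt y$, centrality gives $i\ge nt/2$.
The two coefficients then add up to
\[1+\frac{(1-t)(nt-i-1)+(2g-1)t}{i+1}=1+O(\sqrt\eta/\sigma).\]
Start at $(i',k')$ and move $k'-k$ times, each time to the pair on the right with the larger value of $\omega$.
The first coordinate remains $nt+O(\sigma\sqrt\eta)$, and the total loss is a factor $e^{O(\eta)}$.
We arrive at a pair $(i,k)$ with $\omega(i,k)\ge e^{-O(\eta)}$.

\emph{Step 4: adding points.}
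By \eqref{eq:tail}, this pair satisfies $i-k=\tau^2+O(\tau\sqrt\eta)$.
Equivalently, $n-i=yt+O(\tau\sqrt\eta)$.
Since $\tau^2\le y\ell\le(1+\ell)yt$, centrality gives $|n-i-yt|\le yt/2$.
Stirling's formula yields
\[(yt)^{n-i}/(n-i)!\ge e^{yt-O((1+\ell)\eta)}.\]
From $\beta_k(n)\ge\binom ni\alpha_k(i)$ we conclude that
\[\beta_k(n)\frac{t^ny^j}{n!}\ge\omega(i,k)A(t,y)\frac{(yt)^{n-i}}{(n-i)!}\ge B(t,y,1)\,e^{-O((1+\ell)\eta)}.\]
Proposition~\ref{prop:series} completes the proof, because $(1+\ell)\eta=O(\log^5n)$.
\end{proof}

\subsection*{Betti numbers and weights}

\begin{theorem}\label{thm:main}
Let $X$ have genus $g\ge1$, and let $\Sigma$ be $X$ or $X^\circ$.
With the notation \eqref{eq:param}, uniformly for $0<k<n$,
\[\dim H^k(\conf(\Sigma,n))=\stir nj\Bigl(\frac\ell j\Bigr)^{\frac{2g}\pi\sqrt{j\ell}}e^{O(\log^5n)}.\]
Moreover, the graded pieces of weight $2k-p_0+O(\log^5n)$ account for a fraction at least $1-1/n$ of this dimension.
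\end{theorem}
\begin{proof}
Let $h^p$ be the dimension of the piece of weight $2k-p$ of $H^k(\conf(\Sigma,n))$, and put $\Theta=\stir njy^{-p_0/2}$.
We prove that
\begin{equation}\label{eq:goal}
\sum_ph^p\ge\Theta\,e^{-O(\log^5n)},\qquad\sum_pz^{p-p_0}h^p\le\Theta\,e^{O(\log^5n)}\quad\text{for }z\in\{\tfrac12,1,2\}.
\end{equation}
The case $z=1$ gives the first assertion. The other two cases give the second, by Markov's inequality.

\emph{From $X^\circ$ to $X$.}
The complement of $\conf(X^\circ,n)$ in $\conf(X,n)$ is a disjoint union of $n$ smooth divisors isomorphic to $\conf(X^\circ,n-1)$.
By the Gysin sequence, for either choice of $\Sigma$,
\begin{equation}\label{eq:gysin}
h^p\le\beta^p_k(n)+n\,\beta^{p-2}_{k-2}(n-1).
\end{equation}
The projection $\conf(X,n)\to X$ is a bundle with fibre $\conf(X^\circ,n-1)$, and it is trivial for $g=1$.
For $g\ge2$, the column $E_2^{1,\bullet}$ of its Serre spectral sequence survives.
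By the Euler characteristic, a local system of rank $r$ on $X$ has $\dim H^1\ge(2g-2)r$.
So in both cases $b_k(X,n)\ge\beta_{k-1}(n-1)$.
Lemma~\ref{lem:rec}, with $\binom ni\le n\binom{n-1}{i-1}$ and $\binom ni\le n^2\binom{n-1}{i-2}$, gives $\beta_k(n)\le n^{O(1)}\beta_{k-1}(n-1)$.
Hence it suffices to prove the lower bound in \eqref{eq:goal} for $X^\circ$.

\emph{Central pairs.}
We take $\kappa$ large enough for genus $0$ as well.
In that genus, Proposition~\ref{prop:coeff} says that $\stir njt^ny^j/n!=e^{y\ell+O(\log^5n)}$.
The same proposition in genus $g$ now gives the lower bound.
By \eqref{eq:gysin},
\[\frac{t^ny^j}{n!}\sum_pz^ph^p\le(1+z^2t/y)\,B(t,y,z),\]
so Proposition~\ref{prop:series} gives the upper bound.

\emph{The other pairs.}
Here $\min(k,j)=O(\log^4n)$, as we check in three cases.
If $y<32$, then $j=O(\log n)$.
If $y\ge32$ and $\ell\le1$, then $k=O(yt^2)=O(\eta)$.
If $y\ge32$ and $\ell>1$, then $y=O(\log^2n\,\log^4y)$, so $y=O(\log^3n)$ and $j=O(\log^4n)$.

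Since $j\ell\le\min(2k,2j\log n)$, both $z^{p_0}$ and $y^{p_0/2}$ are $e^{O(\log^5n)}$.
By \eqref{eq:chain}, both $\stir nj$ and $\sum_pz^p\beta_k^p(n)$ are at most
\[\binom nk\binom{n+4g}kk!=k!\,e^{O(\log^5n)}.\]
The second term of \eqref{eq:gysin} is bounded in the same way.
On the other hand, $\stir nj\ge k!$.
Also $\beta_k(n)\ge\alpha_k(k)\ge(k-1)!$, because $\sH\otimes W_k$ injects into the homology of $\mathcal K(W,W)$.
This proves \eqref{eq:goal}.
\end{proof}

\section{The elliptic case}

Now let $X=C$ be an elliptic curve.
The pairs of Theorem~\ref{thm:SSW} are the $(c,\nu)$ with $c\ge1$ and $c\notin\nu$, and $\dim\mathbb V_c=c$.
We call $p+q=c-1+|\nu|+N_c(\nu)$ the \emph{degree} of the pair.
We have $|\lambda|=c-1+2|\nu|$, and by \eqref{eq:dim1}
\begin{equation}\label{eq:f}
f^\lambda=\frac{|\lambda|!}{(c-1)!}\prod_{a\in\nu}\frac{|a-c|}{2(a+c)\,a!^2}\prod_{\substack{a,b\in\nu\\a<b}}\Bigl(\frac{b-a}{b+a}\Bigr)^2.
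\end{equation}
Define
\[\Omega_k(n)=\sum_{\deg(c,\nu)=k}c\,f^\lambda\binom n{|\lambda|}.\]
This is the coefficient of $t^ny^{n-k}/n!$ in $e^{yt}\mathcal P(t,y,1)$.

\subsection*{Lower and upper bounds}
Give $\sH\otimes W_d$ the grade $d-1$, and give the exterior generators $W_d$ the grade $\max(d-2,0)$.
The differential of $\mathcal K(W,W)$ preserves the grade.
The summand of grade $0$ is $\Lambda W_1\otimes\mathcal K(\Lambda^2W_1,W_1)$, so
\begin{equation}\label{eq:low}
\Omega_k(n)\le\beta_k(n).
\end{equation}
This is the counterpart of Pagaria's bound by oyster partitions \cite[Lemma 2.6]{Pagaria}.

In the other direction, \eqref{eq:drop} with $R''=W_{\ge3}$ gives $B(t,y,1)\preceq e^{yt}\mathcal P(t,y,1)\mathcal R(t,y)$, where
\[\mathcal R(t,y)=\exp\Bigl(2\sum_{m\ge2}\frac{t^m}m+y\sum_{m\ge3}\frac{t^m}m\Bigr)=:\sum_{m,d}\rho_{m,d}\frac{t^my^{m-d}}{m!}.\]
In terms of coefficients,
\begin{equation}\label{eq:high}
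\beta_k(n)\le\sum_{m,d}\binom nm\rho_{m,d}\sum_{\deg(c,\nu)=k-d}c\,f^\lambda\binom{n-m}{|\lambda|}.
\end{equation}
Put $R_d=\sum_m\rho_{m,d}\,n^m/m!$. For $0<s\le1/(2n)$ we have
\begin{equation}\label{eq:R}
\sum_dR_ds^d=\mathcal R(ns,1/s)=e^{O(n^3s^2)}.
\end{equation}

\begin{lemma}\label{lem:ratio}
For large $n$ and $3\le h\le\sqrt n$ we have $\Omega_h(n)=O(h^3/n^2)\,\Omega_{h+1}(n)$.
\end{lemma}
\begin{proof}
We construct a map from pairs of degree $h$ to pairs of degree $h+1$, with fibres of size $O(h)$.
It raises $|\lambda|$ by $2$ and lowers $cf^\lambda$ by at most a constant factor.
This suffices, because $|\lambda|\le2h$.

If $\nu\ne[c-1]$, there is $a\in\nu\cup\{0\}$ with $a+1\notin\nu\cup\{c\}$.
Replace $a$ by $a+1$ (for $a=0$, insert $1$).
By \eqref{eq:maya} this adds two boxes to $\lambda$, so $f^\lambda$ does not decrease.

If $\nu=[c-1]$, then $c\ge3$. Send the pair to $(c-2,[c-3]\cup\{2c-1\})$.
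For $\theta=1$ and $b>m$,
\[\frac{w([m]\cup\{b\})}{w([m])}=\frac12\Bigl(\frac{(b-1)!}{(b-m-1)!\,(b+m)!}\Bigr)^2.\]
By \eqref{eq:dim2} and Stirling's formula, $f^\lambda$ is multiplied by
\[c^{O(1)}\Bigl(\frac{(2c)!^3}{c!^3(3c)!}\Bigr)^2=c^{O(1)}(64/27)^{2c},\]
which is bounded away from zero.
\end{proof}

\subsection*{An asymptotic equivalent}

\begin{theorem}\label{thm:ell}
If $n\to\infty$ and $5\le k=o(\sqrt n)$, then $b_k(C,n)=(1+o(1))\,\Omega_k(n)$.
\end{theorem}
\begin{proof}
We first show that $\beta_k(n)\sim\Omega_k(n)$. By \eqref{eq:low}, only the upper bound is needed.

\emph{The range $k\le n^{1/10}$.}
Put $s=n^{-31/20}$.
Lemma~\ref{lem:ratio} gives $\Omega_h\le s^{k-h}\Omega_k$ for $3\le h\le k$ and large $n$.
The same holds for $h\le2$, because
\[\Omega_0=1,\qquad\Omega_1=2n,\qquad\Omega_2=3\tbinom n2+2\tbinom n3,\qquad\Omega_5\ge\tbinom n8.\]
By \eqref{eq:high} and \eqref{eq:R}, $\beta_k(n)\le\Omega_k\sum_dR_ds^d=(1+o(1))\Omega_k$.

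\emph{The range $k>n^{1/10}$.}
Use the parameters \eqref{eq:param} and put $\theta=t\sqrt y$.
Then $t\sim2k/n$, $\theta\sim\sqrt{2k}$ and $yt^3\to0$.
The pair $(n,k)$ is central, and $y^{p_0/2}\sim y^{2\theta/\pi}$.

Consider the following three families of terms of $e^{yt}\mathcal P(t,y,1)\mathcal R(t,y)$.
We claim that each has sum at most $e^{y\ell}y^{-2\theta/\pi}e^{-\epsilon\theta}$, for some fixed $\epsilon>0$.
We use \eqref{eq:upper} and $\mathcal R(t,y)=O(1)$ throughout.
\begin{enumerate}
\item Terms with $c\ge\theta/2$.
By \eqref{eq:graf}, $\xi/\theta$ converges in law to the arcsine law on $[-2,2]$.
So for these $c$ the difference $\mu(c)-\EE|\xi|\ge\EE\max(\theta/2-|\xi|,0)$ is at least a positive constant times $\theta$.
Now sum \eqref{eq:fixedc}, using also $\mu(c)\ge c$.
\item Terms with $c<\theta/2$ and $a=\max\nu>4\theta$.
Such a term is at most $\theta^{2a}/a!^2$ times the term with $a$ deleted, and $\sum_{a>4\theta}\theta^{2a}/a!^2=O(e^{-\theta})$.
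\item Terms with $d>\theta$.
Their part of $\mathcal R$ is at most $2^{-\theta}\mathcal R(2t,y/2)=O(2^{-\theta})$.
\end{enumerate}
Since $\theta/\log^5n\to\infty$, Proposition~\ref{prop:coeff} shows that these families contribute $o(\beta_k(n))$ to \eqref{eq:high}.

In a remaining term, $a=\max\nu$ is larger than $c$.
Otherwise the degree would be at most $c(c+1)/2\le(\frac14+o(1))k$, whereas it is at least $k-\theta$.
Replace $a$ by $a+d\le5\theta$.
For each $d$ this is an injection into the pairs of degree $k$.
By \eqref{eq:f}, it multiplies $f^\lambda\binom n{|\lambda|}$ by at least $(n/2)^{2d}(5\theta)^{-2d}$.
So the remaining terms contribute at most $\Omega_k\sum_dR_ds^d$, where now $s=(10\theta/n)^2$.
As $n^3s^2=O(k^2/n)\to0$, this is $(1+o(1))\Omega_k$ by \eqref{eq:R}.

\emph{The closed curve.}
The splitting $\conf(C,n)\cong C\times\conf(C^\circ,n-1)$ gives
\[b_k(C,n)=\beta_k(n-1)+2\beta_{k-1}(n-1)+\beta_{k-2}(n-1).\]
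The first term is asymptotic to $\Omega_k(n-1)=(1+O(k/n))\,\Omega_k(n)$.
For $h\in\{k-1,k-2\}$ we have $\beta_h(n-1)=o(\Omega_k(n))$.
If $h\ge5$, this follows from the above and Lemma~\ref{lem:ratio}.
If $h\le4$, it follows from $\beta_h(n-1)\le b_h(C,n)=O(n^6)$ \cite[Corollary 2.9]{Pagaria} and $\Omega_k\ge\Omega_5$.
\end{proof}

\begin{corollary}\label{cor:conj}
For every fixed $k\ge6$,
\[b_k(C,n)=\binom{2k-3}{k-3}\binom n{2k-2}+o(n^{2k-2}).\]
\end{corollary}
\begin{proof}
A pair of degree $k$ has $|\lambda|=2k-p$, with $p=c-1+2N_c(\nu)$.
The pairs with $c\le3$ and $N_c(\nu)=0$ have degree at most $5$.
So the only pair of degree $k$ with $p\le2$ is $(1,\{k-1\})$.
For it, \eqref{eq:f} gives $f^\lambda=\frac{k-2}{2k}\binom{2k-2}{k-1}=\binom{2k-3}{k-3}$.
\end{proof}

The condition $k\ge6$ is needed: for $k=3,4,5$ the coefficients computed in \cite{Pagaria} are $14$, $32$ and $63$.

\begin{remark}\label{rem:sharp}
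The conclusion of Theorem~\ref{thm:ell} fails for $k=\lceil\sqrt n\log^3n\rceil$.
This pair is central, and $y^{p_0/2}\sim y^{2t\sqrt y/\pi}$ still holds.
By \eqref{eq:upper},
\[\Omega_k(n)\,t^ny^j/n!\le e^{yt+yt^2/2}\,y^{-p_0/2}\,e^{O(\log^3n)}.\]
But $y(\ell-t-t^2/2)\asymp k^2/n\asymp\log^6n$.
So Proposition~\ref{prop:coeff} and Theorem~\ref{thm:main} give $\Omega_k(n)=o(b_k(C,n))$.
\end{remark}

\appendix
\section{Small cases}

As a check on the normalizations, we list $\sum cf^\lambda$ over the pairs $(c,\nu)$ with given $(p,q)$.
The totals agree with the numbers $a^{p,q}_{p+2q}$ found by computer in \cite[Appendix A]{Pagaria}.
\[
\begin{array}{c|l|l}
(p,q)&\text{pairs }(c,\nu)&\sum cf^\lambda\\\hline
(1,1)&(2,\{1\})&2\\
(2,1)&(1,\{2\}),\ (3,\{1\})&1+9=10\\
(3,1)&(4,\{1\})&24\\
(2,2)&(1,\{3\}),\ (3,\{2\})&5+27=32\\
(3,2)&(2,\{3\}),\ (4,\{2\})&28+140=168\\
(2,3)&(1,\{4\}),\ (3,\{1,2\})&21+42=63
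\end{array}
\]

\end{document}
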